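# Spectrally stable spinning three-dimensional solitons in nonlocal cubic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniform medium with a transversely nonlocal cubic nonlinearity supports spectrally stable *spinning* three-dimensional spatiotemporal solitons (STSs). STSs with vorticity one exist for every sufficiently large energy, and they have no growing eigenmode of any azimuthal index. All spinning STSs of this model were previously regarded as unstable.

---

A spatiotemporal soliton (STS), or light bullet, is a pulse confined in time and in both transverse directions by the nonlinearity alone. An STS that carries a vortex must resist both collapse and azimuthal splitting. Stable spinning STSs have been found numerically with competing nonlinearities [1], in Rydberg gases [2], and in waveguides [3]. Robust rotating three-dimensional (3D) states are also known in condensates whose attraction is nonlocal in all three directions [4].

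A thermal or liquid-crystal response is nonlocal only in the transverse plane. Numerical studies show that it stabilizes 2D vortex beams [5]. The 3D problem was studied numerically by Mihalache *et al.* [6]. They found that fundamental STSs are stable above a critical propagation constant, but that entire families of spinning STSs are unstable. This remains the accepted picture [7].

The aim of this work is to prove that the same model does support stable spinning STSs. With the anomalous dispersion scaled to unity, its equations are

$$
iq_\xi+\tfrac12(q_{\eta\eta}+q_{\zeta\zeta}+q_{\tau\tau})+nq=0,\qquad d(n_{\eta\eta}+n_{\zeta\zeta})-n+|q|^2=0. \tag{1}
$$

They conserve the Hamiltonian and the energy $E=\iiint|q|^2d\eta\,d\zeta\,d\tau$. An STS with spin $S$ is proportional to $e^{ib\xi+iS\theta}$, and its perturbations carry a further factor $e^{\delta\xi+iJ\theta}$. Our result is the following.

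*There is a constant $E_0$ such that, for all $d>0$ and $E>E_0\sqrt d$, Eqs. (1) have an STS with $S=1$ and energy $E$ whose linearization has $\mathrm{Re}\,\delta=0$ on its whole spectrum, for every integer $J$. As $E/\sqrt d\to\infty$,*

$$
b=\frac{E^2\ln^2(E/\sqrt d)}{32\pi^2d^2}\,[1+o(1)]. \tag{2}
$$

We first construct the solitons. We then reduce their stability to two inequalities for the 2D vortex with a logarithmic response, and finally prove these inequalities. To our knowledge, even the stability of that 2D vortex was known only numerically. No simulations are used: all numbers below come from arithmetic on explicitly given functions.

For small $a>0$, let $\epsilon=2\pi/[\ln(2/a)-\gamma_E]$, where $\gamma_E$ is Euler's constant, and set

$$
(\eta,\zeta)=a\sqrt d\,X,\quad \tau=a\sqrt{\epsilon d}\,T,\quad \xi=2\epsilon a^2d\,z,\quad q=\frac{\psi}{a^2\sqrt{2d}},\quad \|\psi\|^2=4 .
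$$

Then $E=2\sqrt{\epsilon d}/a$ takes all large values as $a\to0$. Eliminating $n$ gives, exactly,

$$
i\psi_z+\psi_{TT}+N\psi+\epsilon(\Delta-\mathcal W)\psi=0,\qquad N(T)=\int|\psi|^2d^2X,\quad \mathcal W=V_\epsilon*|\psi|^2 . \tag{3}
$$

Here $\Delta$, $\nabla$ and the convolution act in $X$, $r=|X|$, and $V_\epsilon=1/\epsilon-K_0(ar)/2\pi$. The kernel $V_\epsilon$ increases with $r$, lies below $V=(\ln r)/2\pi$, and tends to $V$ uniformly on bounded sets. At $\epsilon=0$, Eq. (3) is a known continuum version of the Manakov system [8]. Its soliton is $Q=\sqrt2\,\mathrm{sech}\,T$ times an arbitrary transverse profile.

The Hamiltonian is $\mathcal H=\mathcal H_0+\epsilon\mathcal H_1$, where

$$
\mathcal H_0=\|\psi_T\|^2-\tfrac12\!\int\! N^2dT,\qquad \mathcal H_1=\|\nabla\psi\|^2+\tfrac12\!\int\!\mathcal W|\psi|^2 .
$$

We minimize it over $\psi=w(r,T)e^{i\theta}$. The 1D functional $\int(\chi'^2-\chi^4/2)dT$ has the minimum $-4/3$ at $\|\chi\|^2=4$, and its even, decreasing minimizing sequences converge to $Q$ in $H^1$ [9]. Taking $\chi=\sqrt N$ gives $\mathcal H_0\ge-4/3$. We also have, with $C$ independent of $\epsilon$,

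$$
\mathcal H_0\ge\tfrac12\|\psi_T\|^2-C,\qquad \mathcal H_1\ge\tfrac12\|\nabla\psi\|^2-C\|\psi_T\|^2+\tfrac14\!\int\! NV_\epsilon^+|\psi|^2 . \tag{4}
$$

For the negative part of the kernel we used $V_\epsilon^-\le C/r$, the planar inequality $\int|\psi|^2/|X-X'|\le2\|\psi\|\|\nabla\psi\|$, and $\int N^3\le C\|\psi_T\|^2$. For the positive part we used $V_\epsilon^+*|\psi|^2\ge\frac12NV_\epsilon^+$. This holds because half of a radial density lies in $X\cdot X'\le0$.

For small $\epsilon$, $\mathcal H$ is thus coercive, and a product trial function gives $\inf\mathcal H\le-4/3+C\epsilon<0$. By rearrangement in $T$, a minimizing sequence may be taken nonnegative, even, and decreasing in $|T|$. Such axially symmetric $H^1$-bounded sequences are compact in $L^4$ [10]. The limit has $\mathcal H<0$. It has the full norm, since otherwise scaling up its amplitude would lower $\mathcal H$ further. Hence a minimizer exists. It is positive for $r>0$ and satisfies $L_1w=0$, where

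$$
L_m=-\partial_T^2-N+\beta+\epsilon(-\Delta_m+\mathcal W),\qquad \Delta_m=\partial_r^2+r^{-1}\partial_r-m^2/r^2 .
$$

This is the STS, with $b=\beta E^2/(8\epsilon^2d^2)$.

Now let $\epsilon\to0$, passing to subsequences when needed. Since $\mathcal H_1\le C$, Eq. (4) bounds $\|\psi\|_{H^1}$ and $\int NV_\epsilon^+|\psi|^2$, and $\mathcal H_0\to-4/3$. Therefore $\sqrt N\to Q$ in $H^1$, no energy escapes to large $r$, and $\psi\to\psi_0$ in $L^2\cap L^4$. We have

$$
\|Q'\|^2\ge\|\partial_T\psi_0\|^2=\|Q'\|^2+\int Q^2|\partial_T(\psi_0/Q)|^2 ,
$$

so the limit factorizes: $\psi_0=(\sqrt3/2)\,Q(T)\varphi(r)e^{i\theta}$.

Because $\mathcal H_0\ge-4/3$ and $V_\epsilon\le V$, the value $\mathcal H_1(\psi)$ does not exceed that of any such product computed with the kernel $V$. Together with Fatou's lemma, this shows that $\varphi$ minimizes the limiting functional, that both terms of $\mathcal H_1$ converge, and that $\mathcal H_0+4/3=o(\epsilon)$. As $\int Q^4=16/3$, the profile $\varphi>0$ obeys

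$$
H_1\varphi=0,\qquad H_m=-\Delta_m+V*\varphi^2-\mu . \tag{5}
$$

This is the 2D Schrödinger–Newton vortex, whose existence and uniqueness were proved by Stubbe [11].

Let $-\beta'$ and $\chi$ be the lowest eigenvalue and normalized eigenfunction of $-\partial_T^2-N$. Then $\beta'\to1$ and $\chi\to Q/2$, and $\mathcal A=-\partial_T^2-N+\beta'\ge0$ has a spectral gap that tends to 1. Write

$$
L_m=\mathcal A+\epsilon(-\Delta_m+\mathcal W-\mu_\epsilon),\qquad \mu_\epsilon=(\beta'-\beta)/\epsilon . \tag{6}
$$

From $N(2\chi)^2\le\frac12N^2+\frac12(2\chi)^4$ we get $4\beta'\le\frac12\int N^2+4/3$. Hence $\langle w,\mathcal Aw\rangle\le\mathcal H_0+4/3=o(\epsilon)$. The relation $\langle w,L_1w\rangle=0$ now gives $\mu_\epsilon\to\mu$. In particular $\beta\to1$, which proves Eq. (2).

To study stability, we substitute $\psi=e^{i\beta z+i\theta}[w+fe^{iJ\theta-i\Omega z}+g^*e^{-iJ\theta+i\Omega^*z}]$, so that $\delta\propto-i\Omega$. With $U=(f,g)$ and $\sigma=\mathrm{diag}(1,-1)$, the linearized equations are

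$$
\mathcal L_JU=\Omega\sigma U,\qquad \mathcal L_J=\begin{pmatrix}L_{1+J}&0\\0&L_{1-J}\end{pmatrix}-\epsilon\,w(a^2-\Delta_J)^{-1}w\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{7}
$$

The terms containing the soliton are relatively compact, so the essential spectrum is real. By symmetry, it suffices to exclude nonreal eigenvalues $\Omega$ for $J\ge0$.

For $J=0$, put $s=f+g$, $s'=f-g$, and $L_+=L_1-2\epsilon w(a^2-\Delta_0)^{-1}w$. Then $L_+s=\Omega s'$ and $L_1s'=\Omega s$. If $\Omega\ne0$, then $s\perp w$ and

$$
|\Omega|^2\langle s,L_+s\rangle=\Omega^2\langle s',L_1s'\rangle .
$$

The left side is nonnegative because $w$ is a constrained minimizer. Also $\langle s',L_1s'\rangle>0$, because $w$ is the ground state of $L_1$ and $s\ne0$. Hence $\Omega$ is real.

For $J\ge1$ we use a frequency-shifted quadratic form, a standard device of Krein-signature theory [12]. For the 2D vortex and $j=1,2$, define

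$$
P_j=\langle f,(H_{j+1}-\omega_j)f\rangle+\langle g,(H_{j-1}+\omega_j)g\rangle-B_j,\qquad B_j=\langle\varphi s,(-\Delta_j)^{-1}\varphi s\rangle .
$$

We prove below that there are real $\omega_1,\omega_2$ and a bounded linear functional $\ell$ such that, for $(f,g)\neq0$,

$$
P_2>0,\qquad\text{and}\qquad P_1>0\ \text{ whenever }\ \ell(s)=0 . \tag{8}
$$

Assume this for now, and suppose that nonreal eigenvalues occur along a sequence $\epsilon\to0$. The index $J$ may vary, but we can take $j=\min(J,2)$ fixed. The eigenvectors satisfy $\langle U,\sigma U\rangle=\langle U,\mathcal L_JU\rangle=0$.

For $J=1$ there is also the translation mode $U_0=(w_r-w/r,\,w_r+w/r)$. It obeys $\mathcal L_1U_0=0$ and $\langle U_0,\sigma U_0\rangle=\langle U_0,\sigma U\rangle=0$. Both forms therefore vanish on the plane spanned by $U$ and $U_0$. We replace $U$ by a nonzero vector of that plane with $\ell(\int Qs\,dT)=0$.

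In either case, normalize $\|U\|=1$. Lowering $J$ to $j$ and dropping $a^2$ can only decrease the vanishing form $\epsilon^{-1}\langle U,(\mathcal L_J-\epsilon\omega_j\sigma)U\rangle$. Thus

$$
\begin{aligned}
0\ge{}&\epsilon^{-1}\langle U,\mathcal AU\rangle+\langle f,(-\Delta_{j+1}+\mathcal W-\mu_\epsilon-\omega_j)f\rangle\\
&+\langle g,(-\Delta_{j-1}+\mathcal W-\mu_\epsilon+\omega_j)g\rangle-\langle ws,(-\Delta_j)^{-1}ws\rangle .
\end{aligned}\tag{9}
$$

The last term is bounded, since $(-\Delta_j)^{-1}$ has the bounded kernel $(r_</r_>)^j/2j$. The part $V_\epsilon^-$ contributes at most $C\|U\|_{L^4}^2\le C\|U\|_{H^1}^{3/2}$. So Eq. (9) bounds $\|U\|_{H^1}$ and $\int NV_\epsilon^+|U|^2$, and gives $\langle U,\mathcal AU\rangle=O(\epsilon)$.

By the spectral gap, $U$ is asymptotically $\chi(T)$ times a function of $r$. The two bounds make these functions compact in $L^2$. Hence $U\to(Q/2)\bar U(r)$ in $L^2\cap L^4$ with $\|\bar U\|=1$, and $\ell(\bar s)=0$ if $j=1$. In Eq. (9) we drop the first term and use lower semicontinuity for the kinetic and $V^+_\epsilon$ terms. The remaining terms converge. We obtain $P_j(\bar U)\le0$, which contradicts Eq. (8).

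It remains to prove Eq. (8), and for this we need bounds on the 2D vortex. From now on $t=r^2$, a prime means $d/dt$, and scalar products use the measure $dt$. Put

$$
\varphi=ru,\qquad \rho=u^2,\qquad h=-\rho'/\rho .
$$

By scaling invariance we may write $V*\varphi^2-\mu=W-4$ with $W(0)=0$. Setting $M=tW'$, Eq. (5) becomes

$$
M'=t\rho/4,\qquad W=R[h]\equiv4+th^2-2th'-4h,\qquad h(0)=1,\quad\rho(0)=16\kappa . \tag{10}
$$

For any trial function $\hat h$ and $\hat u=\exp(-\frac12\int\hat h)$, differentiation gives

$$
Z\equiv t^2u\hat u\,(h-\hat h),\qquad Z'=\tfrac12tu\hat u\,(R[\hat h]-W). \tag{11}
$$

For the vortex, $Z(\infty)=0$ in all cases used below. As in Ref. [11], Eq. (11) orders the solutions of the initial-value problem (10). While they stay positive, a larger $\kappa$ gives a smaller $h$ and larger $\rho$, $M$ and $W$.

We enclose the solutions with $\kappa=1.18$ and $\kappa=1.2$ on $0\le t\le4$. Let $\tilde h$ and $\tilde\rho$ be the polynomials whose coefficients in the Chebyshev basis $T_k(t/2-1)$ are, in units of $10^{-6}$:

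| $k$ | $\tilde h$, $\kappa=1.18$ | $\tilde\rho$, $\kappa=1.18$ | $\tilde h$, $\kappa=1.2$ | $\tilde\rho$, $\kappa=1.2$ |
|---|---|---|---|---|
| 0 | 1061814 | 298303 | 1044849 | 298816 |
| 1 | 10408 | −430257 | −13453 | −429788 |
| 2 | −34244 | 195354 | −42257 | 195203 |
| 3 | 13663 | −61507 | 12266 | −61572 |
| 4 | −2845 | 13413 | −3143 | 13456 |
| 5 | 566 | −1586 | 543 | −1592 |
| 6 | −79 | −185 | −84 | −189 |
| 7 | 10 | 167 | 10 | 170 |
| 8 | 0 | −55 | 0 | −56 |

Define $\tilde W=4\kappa\int_0^t x\ln(t/x)\tilde\rho\,dx$ and the polynomial residuals

$$
r_1=\tilde W-R[\tilde h],\qquad r_2=\tilde\rho-1+\int_0^t\tilde h\tilde\rho\,dx .
$$

In the same units, the rounded coefficients of $r_1$ are $(10,18,17,21,22,22,24,25,9)$ and $(19,38,40,40,32,32,33,27,10)$, and the higher ones total less than 2. The largest coefficient of $r_2$ is about $-13$, at $k=9$. Summing moduli gives $|r_1|\le3\times10^{-4}$ and $|r_2|\le2.5\times10^{-5}$ in both cases.

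Let $e=h-\tilde h$, $\varrho=\rho/16\kappa-\tilde\rho$, and $\nu=3.5\times10^{-4}$. We claim that

$$
|e|\le\nu\exp(t/2),\qquad|\varrho|\le2.3\times10^{-4}\qquad(0\le t\le4). \tag{12}
$$

Both polynomials $\tilde h$ lie in $[0.998,1.097]$, so $0.99\le h\le1.1$ as long as the first bound holds. Solving $\varrho+\int_0^t\tilde h\varrho=-r_2-\int_0^te\rho/16\kappa$ then gives

$$
|\varrho|\le2\sup|r_2|+2\nu\exp(-0.99t)[\exp(t/2)-1]\le5\times10^{-5}+0.51\nu ,
$$

which is the second bound. In turn, Eq. (11) gives

$$
|e|\le\frac1{2t^2}\int_0^tx\exp[1.1(t-x)]\,\big(\sup|r_1|+\kappa x^2\sup|\varrho|\big)dx\le\big(0.27\sup|r_1|+0.91\kappa\sup|\varrho|\big)\exp(t/2).
$$

The last bracket is below $3.4\times10^{-4}<\nu$, so Eq. (12) follows by continuity. At $t=4$ we obtain

$$
\begin{aligned}
\kappa=1.18:&\quad h>1.046,\quad 4.351<W<4.361,\quad 3.814<M<3.833,\quad 0.253<M'<0.263;\\
\kappa=1.2:&\quad h<1.002,\quad M<3.93,\quad M'<0.283 .
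\end{aligned}\tag{13}
$$

Next we show that the vortex lies between these two solutions. Note that $R[2/t]=4$ and that $W$ increases. By Eq. (11), $h(4)>1/2$ therefore implies $th>2$ for $t\ge4$, and then $M$ is concave there.

Suppose that the vortex has $\kappa\le1.18$. Concavity gives $W\le4.361+0.263(t-4)+2.781\ln(t/4)$ for $t\ge4$. This is below $R[1.1]$, so $h<1.1$ there. Take $\hat h=1.046$ in the identity

$$
[t^2\hat u^2(h-\hat h)]'=\tfrac12t\hat u^2\,[R[\hat h]-W+t(h-\hat h)^2].
$$

With the weight $t\hat u^2$ on $t\ge4$, the mean of $t$ is $5.1404\ldots$, so the mean of $R[\hat h]$ exceeds $5.43$. By Jensen's inequality, the mean of $W$ is below $5.36$. Integration gives $h(4)<1.046$, contradicting Eq. (13). Thus $\kappa>1.18$.

Now take $\hat h=26/(t+21.8)$. It has $\hat h(4)>1.007$ and $R[\hat h](4)<4.344<W(4)$, and

$$
tR[\hat h]'=\frac{26t(697.6-24t)}{(t+21.8)^3}.
$$

As long as $h\le1.1$, we have $M\ge3.814+0.253\int_0^{t-4}(1+x/4)e^{-1.1x}dx$. These two expressions compare as follows:

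| interval | $[4,4.5]$ | $[4.5,5]$ | $[5,5.5]$ | $[5.5,6]$ | $[6,\infty)$ |
|---|---|---|---|---|---|
| $M>$ | 3.814 | 3.916 | 3.982 | 4.025 | 4.05 |
| $tR[\hat h]'<$ | 3.793 | 3.902 | 3.976 | 4.020 | 4.04 |

So $W>R[\hat h]$, and $Z$ decreases, as long as $h\le1.1$. If $\kappa\ge1.2$, then $Z(4)<0$. The inequality $h<\hat h$ then persists, and $Z$ cannot return to zero. Hence $\kappa<1.2$.

Concavity of $M$ and Eq. (13) now give $W'<1$ for $t\ge4$, so $R[1.1]-W$ increases. For the trial function $1.1$, $Z$ is negative at $t=4$ and vanishes at infinity, and $Z'$ can change sign only from minus to plus. Thus $h<1.1$ everywhere. The table then applies for all $t\ge4$ and gives $h>\hat h$. Finally, $R[2.7/\sqrt t]<11.29<W$ for $t\ge25$, so $h>2.7/\sqrt t$ there. Altogether,

$$
h_-\le h\le1.1,\qquad\rho\le\rho_+\equiv19.2\exp\Big(-\int_0^th_-\Big). \tag{14}
$$

Here $h_-=26/(t+21.8)$ on $(4,25]$ and $h_-=2.7/\sqrt t$ beyond. On $[0,4]$, $h_-$ interpolates linearly the values $0.999$, $1.059$, $1.085$, $1.083$, $1.047$, $0.996$ at $t=0,\frac12,1,2,3,4$. It lies below $\tilde h-\nu\exp(t/2)$ for $\kappa=1.2$, because that function is concave and exceeds these nodal values.

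Two elementary tools will turn Eq. (14) into Eq. (8). The first is the ground-state representation. For any $y(t)$, with $\phi=r^mu\exp\int y$,

$$
\langle f,H_mf\rangle=\int\Big\{4t\phi^2\big[(f/\phi)'\big]^2+\Lambda_m[y]f^2\Big\}dt,\qquad
\Lambda_m[y]=2(m-1)h+4(th-m-1)y-4t(y'+y^2). \tag{15}
$$

Downward jumps of $y$ add nonnegative terms. It suffices to consider real smooth $f,g$ supported away from $0$ and $\infty$. Each final estimate has the form $P_j\ge\int(c_1f^2+c_2g^2)$ with positive functions $c_1,c_2$, and so extends by density.

The second tool is the chord rule. A function with $G''\le C$ on a cell of length $l$ lies above its chord minus $Cl^2/8$. The same holds for the minimum of two such functions. The values of $C$ quoted below follow by differentiating term by term on each cell. At a jump we quote the smaller value.

We first treat $P_2$, which controls all $J\ge2$. Take $\omega_2=2.2$. Choose $y=\min(0.02t-0.15,\,0.1)$ for $t\le25$ and $y=0.4/\sqrt t$ beyond. Since $\Lambda_3[y]$ increases with $h$, we get $H_3-2.2\ge\lambda(t)$, where $\lambda>1.4$ for $t>12.5$ and

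$$
\lambda=(4-0.6t+0.08t^2)h_-+0.2-0.49t+0.024t^2-0.0016t^3\qquad(t\le12.5).
$$

Here $\lambda''\le1/4$. The chord rule on unit cells gives $\lambda\ge\lambda_-$, where $\lambda_-=0.72$ for $t>6$. On $[0,6]$, $\lambda_-$ interpolates linearly the values $4.16$, $3.47$, $2.65$, $1.92$, $1.35$, $1.02$, $0.81$ at the integers.

Put $\Gamma=1/\lambda_-+1/2.2$. At $t=0,\dots,6$ the rounded values of $\rho_+\Gamma$ are

$$
13.343,\quad4.988,\quad1.890,\quad0.7638,\quad0.3370,\quad0.1505,\quad0.0684 .
$$

On each unit cell of $[1,6]$ this product is log-convex, so it lies below its exponential interpolant. On $[0,1]$ the same is true up to a factor $e^{0.0111}$. On $[6,25]$, $t^3\rho_+^2\le0.354e^{-0.99(t-6)}$, and the region $t>25$ contributes less than $10^{-6}$ to the next integral. Integrating over the six cells and the tail,

$$
I\equiv\int t^3\rho^2\Gamma^2dt<10.1+30.2+22.5+11.3+4.8+1.8+1.3=82<\frac{256}3 . \tag{16}
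$$

Keller's inequality [13] states that $-\partial_x^2-\mathcal V\ge-\big(\frac3{16}\int\mathcal V^2dx\big)^{2/3}$ on the line. With $x=\ln t$ we have $\langle p,-\Delta_2p\rangle=4\int(p_x^2+p^2)dx$. Let $\vartheta=(3I/256)^{1/2}<1$. Choosing $\mathcal V=t^2\rho\Gamma/4\vartheta$ gives $-\Delta_2\ge\varphi^2\Gamma/\vartheta$. By duality and the Cauchy–Schwarz inequality,

$$
B_2\le\vartheta\int\frac{s^2}\Gamma\,dt\le\vartheta\int(\lambda_-f^2+2.2g^2)\,dt .
$$

Since $H_1\ge0$, we conclude that $P_2\ge(1-\vartheta)\int(\lambda_-f^2+2.2g^2)dt>0$.

We turn to $J=1$, the index reported to be always unstable in Ref. [6]. Take $\omega_1=3.6$ and

$$
D(t)=\int_0^txus\,dx,\qquad\ell(s)=D(25),\qquad\Phi=1+\frac{0.2}t+0.0002t^3,\qquad k=\frac{1.92}\Phi .
$$

Solving the radial Poisson equation gives $B_1=\int D^2/(4t^2)\,dt$.

For $g$, use Eq. (15) with $y=0.12/(t+0.35)$. Now $\Lambda_0[y]$ decreases with $h$, and setting $h=1.1$ gives

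$$
\Lambda_0+3.6-\frac{1.92t}{t+0.2}\ge\frac{0.008t^3+0.1488t^2-0.01026t+0.0007}{(t+0.2)(t+0.35)^2}>0 . \tag{17}
$$

So $\Lambda_0+3.6$ exceeds $k$ everywhere, and exceeds $1.9$ for $t>25$.

For $f$, use $y=\Phi'/\Phi$ for $t\le25$ and $y=0.4/\sqrt t$ beyond. The jump at $t=25$ is downward. For $t>25$, Eq. (14) gives $\Lambda_2-3.6\ge0.08$. For $t\le25$,

$$
A\equiv\Phi\,(\Lambda_2-3.6+k)=\Big(2-\frac{0.4}t+0.0028t^3\Big)h+\frac{0.8}{t^2}-\frac{0.72}t-1.68-0.012t^2-0.00072t^3>0 . \tag{18}
$$

To check this for $t\le2$, minimize the quadratic in $1/t$. Use $0.999\le h\le1.1$ on $(0,\frac12]$, $h\ge1.059$ on $[\frac12,1]$, and $h\ge1.083$ on $[1,2]$. This gives $A>0.01$. On $[2,25]$ put $h=h_-$, for which $A''\le0.05$. At $t=2,\dots,7$ the values of $A$ exceed $0.079$, $0.074$, $0.022$, $0.020$, $0.008$, $0.019$, and at the later integers they exceed $0.05$. All are above the chord allowance $0.00625$.

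Now impose $D(25)=0$. Since $\int_{25}^\infty t^2\rho_+dt<1$, the part of $B_1$ coming from $t>25$ is at most $0.02\int_{25}^\infty(f^2+g^2)dt$. The bounds $0.08$ and $1.9$ absorb it.

On $t<25$ put $F=kf/(tu)$, so that $k(g^2-f^2)=ks^2-2D'F$. By Eqs. (15), (17) and (18), the contribution of this interval to $P_1$, apart from terms with positive weights $c_1,c_2$, is at least

$$
\int_0^{25}\Big[\frac{4t^3\rho}{k^2}F'^2+2DF'+ks^2-\frac{D^2}{4t^2}\Big]dt\ \ge\ \int_0^{25}\frac k{t^2\rho}\Big[D'^2-\Big(\frac k{4t}+\frac\rho{4k}\Big)D^2\Big]dt .
$$

Here we integrated by parts and minimized over $F'$. Next subtract the nonnegative integral $\int k(D'+YD/t)^2/(t^2\rho)\,dt$, where $Y(t)$ has only upward jumps. What remains is at least $\int_0^{25}kGD^2/(t^4\rho)\,dt$, with

$$
G=tY'+\Big(th-3-\frac{t\Phi'}\Phi\Big)Y-Y^2-\frac{tk}4-\frac{t^2\rho}{4k}. \tag{19}
$$

It is therefore enough to find $Y$ with $G>0$. We choose

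$$
Y=\begin{cases}-2-0.8t+1.7t^2,&t<\frac12,\\[2pt] \dfrac{0.77}{t+0.4}-3.738+1.93t-0.235t^2+0.0155t^3,&\frac12<t<4,\\[6pt] 13.66-\dfrac{200}{t+12.3},&4<t<25 .\end{cases}
$$

Both jumps are upward. For $t<\frac12$ we have $Y\le-1.975$, $-t\Phi'/\Phi\le0.2/(t+0.2)$, and $t\rho/4k\le1.07$. Hence

$$
\frac Gt\ge\frac{2.071}{t+0.2}+6.7575(t+0.2)-7.454>0.02 .
$$

For $t>\frac12$, bound $G$ from below by putting $\rho=\rho_+$ and taking the smaller of the expressions with $h=h_-$ and $h=1.1$. This explicit function satisfies:

| nodes | lower bounds at the nodes | $G''\le$ |
|---|---|---|
| 0.5, 0.75, 1, 1.25, 1.5, 1.75, 2 | 0.058, 0.046, 0.042, 0.038, 0.034, 0.032, 0.036 | 3 |
| 2, 2.5, 3, 3.5, 4 | 0.036, 0.056, 0.059, 0.048, 0.038 | 1 |
| 4, 5, 6, 8, 10, 12 | 0.095, 0.13, 0.13, 0.115, 0.11, 0.11 | 0.2 |
| 12, 14, 16, 18, 20, 25 | 0.11, 0.15, 0.31, 0.64, 1.17, 3.3 | 0.2 |

On every cell both end values exceed the chord allowance, so $G>0$. This proves Eq. (8) and completes the proof of the main result.

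The result concerns large $E/\sqrt d$, whereas the computations of Ref. [6] cover a finite range. Their $J=1$ instability cannot persist on the branch constructed here. That sector also contains a degenerate zero eigenvalue, due to translations and boosts, which a discretization can split. We have not determined whether this or the finite range explains the difference.

In conclusion, transverse nonlocality alone makes spinning 3D solitons spectrally stable, without a competing nonlinearity or a waveguide. At large energy the temporal binding exceeds the transverse binding by a logarithmic factor. The pulse then locks into a sech profile and inherits the stability of the 2D vortex. The proof gives no numerical value of $E_0$, and it does not address nonlinear stability or $S\ge2$.

---

[1] D. Mihalache *et al.*, Phys. Rev. Lett. **88**, 073902 (2002); arXiv:nlin/0206007.

[2] Z. Bai, W. Li, and G. Huang, Optica **6**, 309 (2019).

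[3] C. F. Sánchez *et al.*, Phys. Rev. Lett. **136**, 033802 (2026); J. R. Salgueiro *et al.*, arXiv:2610.26289.

[4] F. Maucher *et al.*, arXiv:0911.5020.

[5] A. I. Yakimenko, Yu. A. Zaliznyak, and Yu. S. Kivshar, Phys. Rev. E **71**, 065603 (2005); Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Opt. Express **15**, 9378 (2007).

[6] D. Mihalache, D. Mazilu, F. Lederer, B. A. Malomed, Y. V. Kartashov, L.-C. Crasovan, and L. Torner, Phys. Rev. E **73**, 025601 (2006).

[7] B. A. Malomed, arXiv:2207.09195, Sec. I A.

[8] K. Maruno and Y. Ohta, Phys. Lett. A **372**, 4446 (2008).

[9] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[10] P.-L. Lions, J. Funct. Anal. **49**, 315 (1982).

[11] J. Stubbe, arXiv:0807.4059.

[12] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[13] J. B. Keller, J. Math. Phys. **2**, 262 (1961).
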